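\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\F{\mathbb F}
\def\cQ{\mathcal Q}
\def\Tr{{\rm Tr}}

\title{Polarities of a class of rank 2 semifield planes and their numbers of absolute points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By \cite{Baer} and \cite{Seib}, a polarity of a projective plane of order $n$ has $n^r+1$ absolute points, with $1\le r\le 3/2$. Desarguesian planes give only the two extreme exponents, and in \cite{Ganley} an infinite family with $r=5/4$ was found. We prove that infinitely many exponents occur in infinite families of planes, namely $r=\frac54-\frac1{4j}$ and $r=\frac54+\frac1{4j}$ for every positive integer $j$.
\end{abstract}

\section{Introduction}

A {\it polarity} of a projective plane is an involutory map $\pi$ which interchanges points and lines and preserves incidence. A point $P$ is {\it absolute} if it lies on the line $P^\pi$, and we write $a(\pi)$ for the number of absolute points. If the plane has finite order $n$, then
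\begin{equation}\label{bounds}
n+1\le a(\pi)\le n^{3/2}+1.
\end{equation}
The lower bound is due to Baer \cite{Baer}, who also showed that it is attained whenever $n$ is not a square. The upper bound is due to Seib \cite{Seib}. For the general theory we refer to \cite[Section 3.3]{Dembowski} and \cite[Chapter XII]{HuPi}. We call the real number $r$ defined by $a(\pi)=n^r+1$ the {\it exponent} of $\pi$.

In a Desarguesian plane every polarity attains one of the two bounds, and this raises the question of what can happen between them. In 1972 Ganley \cite{Ganley} exhibited polarities of exponent $5/4$ in planes over Dickson semifields. The Hughes planes also have polarities attaining neither bound \cite{Piper}, but for these $a(\pi)$ still grows like $n^{3/2}$. As far as we know, $n$, $n^{5/4}$ and $n^{3/2}$ are the only orders of magnitude of $a(\pi)$ which have been observed in infinite families.

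In this paper we show that there are infinitely many such orders of magnitude. Precisely, for every positive integer $j$ there are infinitely many orders $n$ for which a semifield plane of order $n$ has polarities with exactly
$$n^{\frac54-\frac1{4j}}+1\qquad\mbox{and}\qquad n^{\frac54+\frac1{4j}}+1$$
absolute points (Theorem \ref{thm:main}). For $j=1$ these are the bounds (\ref{bounds}). The next exponents are
$$\frac98,\ \frac{11}8;\qquad \frac76,\ \frac43;\qquad \frac{19}{16},\ \frac{21}{16};\qquad \frac65,\ \frac{13}{10};\qquad\dots,$$
and Ganley's exponent is their limit. The examples exist in every characteristic when $j$ is odd (Theorem \ref{thm:odd}), and in every odd characteristic for all $j$ (Theorem \ref{thm:even}). As a consequence, we determine all the numbers of absolute points which occur in semifield planes of order $p^6$, $p$ any prime, and of order $p^8$, $p$ odd (Theorem \ref{thm:small}). We do not decide whether further exponents occur.

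The proof translates the question into one about linear sets disjoint from a hyperbolic quadric. A reflection of the quadric which preserves the subspace defining the linear set yields a polarity, and $a(\pi)$ is determined by the weight of the centre of the reflection (Theorem \ref{thm:reflection}). No novelty is claimed for the semifields to which we apply this. They come from the norm argument behind the cyclic semifields of \cite{JhJo} (see also \cite{JoMaPoTr}, \cite{LaSh}), and from Sheekey's idea \cite{Sheekey} of imposing a condition on the two extreme coefficients of a polynomial.

\section{Polarities of semifield planes and linear sets}

Let $X$ and $Y$ be $\F_p$--vector spaces of the same finite order $n$, and let $*:X\times X\to Y$ be a biadditive map such that $x*m=0$ only if $x=0$ or $m=0$. Up to an identification of $X$ with $Y$, this is a {\it presemifield}. The associated {\it semifield plane} has points $(x,y)$, $(m)$, $(\infty)$ and lines $[m,c]$, $[x]$, $[\infty]$, where $x,m\in X$ and $y,c\in Y$. The point $(x,y)$ lies on $[m,c]$ if and only if
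$$y+c=x*m.$$
Moreover, $(x,y)$ lies on $[x]$, the point $(m)$ lies on $[m,c]$ and on $[\infty]$, and $(\infty)$ lies on $[x]$ and on $[\infty]$. Isotopic presemifields give isomorphic planes. Note that every element of $Y$ is a product $x*m$.

\subsection{Polarities in coordinates}

The connection between polarities of a semifield plane and maps reversing the multiplication is classical (see \cite{Ganley}). We give the proofs, since we need a count which holds in every characteristic.

\begin{lemma}\label{lm:count}
Let $\tau:Y\to Y$ be an additive map with $\tau(x*m)=m*x$ for all $x,m\in X$, and let $D$ be the subgroup of $Y$ generated by the elements $x*x$. Then
$$\pi:\quad (x,y)\leftrightarrow[x,\tau y],\qquad (m)\leftrightarrow[m],\qquad(\infty)\leftrightarrow[\infty]$$
is a polarity, and $a(\pi)=n\,|Y/D|+1$.
\end{lemma}

\begin{proof}
Since every element of $Y$ is a product, $\tau^2=1$. Hence $y+c=x*m$ is equivalent to $\tau c+\tau y=m*x$, i.e. $(x,y)$ lies on $[m,c]$ if and only if $(m,\tau c)$ lies on $[x,\tau y]$. The other incidences are clearly preserved, so $\pi$ is a polarity.

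The point $(\infty)$ is absolute, no point $(m)$ is absolute, and $(x,y)$ is absolute if and only if
\begin{equation}\label{absolute}
y+\tau y=x*x.
\end{equation}
Put $I=(1+\tau)Y=\{x*m+m*x:\ x,m\in X\}$. From
$$(x+m)*(x+m)=x*x+m*m+(x*m+m*x)$$
we see that $I\subseteq D$ and that the map $x\mapsto x*x+I$ is additive. Its image is a subgroup which generates $D/I$, so it is the whole of $D/I$. Therefore $x*x\in I$ for exactly $n|I|/|D|$ elements $x$. For each of them, (\ref{absolute}) has $|\ker(1+\tau)|=n/|I|$ solutions $y$. Thus (\ref{absolute}) has $n^2/|D|=n\,|Y/D|$ solutions in all.
\end{proof}

The next result is needed only for Theorem \ref{thm:small}.

\begin{prop}\label{prop:necessary}
If $\pi$ is a polarity of a semifield plane of order $p^h$, then $a(\pi)=p^{h+k}+1$ for some integer $k$ with $0\le k\le h/2$.
\end{prop}

\begin{proof}
We may assume that the plane is not Desarguesian. Then $[\infty]$ is its only translation line and, dually, $(\infty)$ is its only translation point \cite[Chapter VI]{HuPi}, so $\pi$ interchanges them. The polar of a point $(m)$ is then a line $[x]$, and hence no point $(m)$ is absolute. By (\ref{bounds}) there is an absolute point $O$ not on $[\infty]$, and $O^\pi$ does not contain $(\infty)$. The collineations
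$$(x,y)\mapsto(x+u,y+v)\qquad\mbox{and}\qquad(x,y)\mapsto(x,y+x*w)$$
generate a group which is transitive on the flags of this kind. So, after conjugating $\pi$, we have $(0,0)^\pi=[0,0]$, and consequently $[0]^\pi=(0)$.

Define permutations $\alpha$ of $X$ and $\tau$ of $Y$, both fixing $0$, by
$$[x]^\pi=(\alpha x),\qquad (0,y)^\pi=[0,\tau y].$$
The point $(x,y)$ is the intersection of $[x]$ and $[0,-y]$. Its polar joins $(\alpha x)$ and $(0,\tau^{-1}(-y))$, and so it is the line $[\alpha x,-\tau^{-1}(-y)]$. For $x=0$ this gives
\begin{equation}\label{tau}
\tau y=-\tau^{-1}(-y).
\end{equation}
Hence $(x,y)^\pi=[\alpha x,\tau y]$ and $[m,c]^\pi=(\alpha^{-1}m,-\tau(-c))$. Applying $\pi$ to the flag consisting of $(x,y)$ and $[m,x*m-y]$, we get
$$\tau y-\tau(y-x*m)=\alpha^{-1}m*\alpha x\qquad\mbox{for all } x,m,y.$$
The choice $y=x*m$ yields
\begin{equation}\label{anti}
\tau(x*m)=\alpha^{-1}m*\alpha x.
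\end{equation}
It follows that $\tau y-\tau(y-z)=\tau z$ for all $y,z\in Y$. So $\tau$ is additive, and by (\ref{anti}) $\alpha$ is additive as well.

Now $x\circ m=x*\alpha m$ is a presemifield multiplication with $\tau(x\circ m)=m\circ x$, and $(x,y)$ is absolute for $\pi$ if and only if $y+\tau y=x\circ x$. By the count in Lemma \ref{lm:count}, $a(\pi)=p^{h+k}+1$ with $k\ge 0$, and (\ref{bounds}) gives $k\le h/2$.
\end{proof}

\subsection{Linear sets fixed by a reflection}

Let $F=\F_{q^\ell}$, where $q$ is a power of the prime $p$. Let $W$ be a $4$--dimensional $F$--vector space with a nondegenerate quadratic form $Q$ of Witt index $2$, and let $\cQ$ be the corresponding hyperbolic quadric of $PG(W)=PG(3,q^\ell)$. An $\F_q$--subspace $U$ of $W$ defines the {\it $\F_q$--linear set}
$$L_U=\{Fu:\ u\in U\setminus\{0\}\}$$
of {\it rank} $\dim_{\F_q}U$. The {\it weight} of a point $Fw$ in $L_U$ is $\dim_{\F_q}(U\cap Fw)$.

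Suppose that $L_U$ has rank $2\ell$ and is disjoint from $\cQ$. We fix an isometry which identifies $(W,Q)$ with the space of $2\times2$ matrices over $F$, equipped with the determinant. Then $U$ is the spread set of a rank $2$ semifield of order $q^{2\ell}$ (see \cite{CaPoTr}, \cite{LaPo}). The plane which we need belongs to one of its Knuth derivatives \cite{Knuth}, and we describe it directly.

Let $X=F^2$ be the space of row vectors, let $Y={\rm Hom}_{\F_p}(U,\F_p)$, and let $\Tr$ be the trace of $F$ over $\F_p$. For $x,m\in X$ define $x*m\in Y$ by
\begin{equation}\label{product}
(x*m)(M)=\Tr(xMm^T),\qquad M\in U.
\end{equation}
If $x\ne0$, the map $M\mapsto xM$ from $U$ to $F^2$ is injective, hence bijective, and so $x*m=0$ forces $m=0$. Thus (\ref{product}) defines a semifield plane $\Pi(U)$ of order $q^{2\ell}$. If $A\in GL(2,F)$, the identity $\Tr(x(AM)m^T)=\Tr((xA)Mm^T)$ shows that $AU$ and $U$ give isotopic presemifields, so that $\Pi(AU)\cong\Pi(U)$.

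For $w\in W$ with $Q(w)\neq0$, the {\it reflection} with {\it centre} $Fw$ is
$$r_w:\ u\mapsto u-\frac{Q(u+w)-Q(u)-Q(w)}{Q(w)}\,w.$$
We use this name also for $q$ even, when $r_w$ is a transvection.

\begin{theorem}\label{thm:reflection}
Let $L_U$ be an $\F_q$--linear set of rank $2\ell$ disjoint from $\cQ$. If $r_w(U)=U$ and the centre $Fw$ has weight $k$ in $L_U$, then $\Pi(U)$ has a polarity with exactly $q^{2\ell+k}+1$ absolute points.
\end{theorem}

\begin{proof}
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The matrix $w$ is invertible, and left multiplication by $Jw^{-1}$ is a similarity of $Q$ which maps $w$ to $J$. It therefore conjugates $r_w$ to $r_J$. Replacing $U$ by $Jw^{-1}U$, we may assume that $w=J$.

For $M=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ we have $\det(M+J)-\det M-\det J=b-c$, and hence
$$r_J(M)=M-(b-c)J=M^T.$$
So $U$ is closed under transposition. Define $\tau:Y\to Y$ by $(\tau y)(M)=y(M^T)$. By (\ref{product}), $\tau(x*m)=m*x$, and Lemma \ref{lm:count} gives a polarity with $q^{2\ell}|Y/D|+1$ absolute points.

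By duality, $|Y/D|$ is the number of matrices $M\in U$ such that $\Tr(xMx^T)=0$ for all $x\in F^2$. Replacing $x$ by $\lambda x$, and recalling that the squares $\lambda^2$ generate $F$ additively, we see that this condition is equivalent to $xMx^T=0$ for all $x$, i.e. to $M\in FJ$. Hence $|Y/D|=|U\cap FJ|=q^k$.
\end{proof}

\section{The polarities of exponent $\frac54\pm\frac1{4j}$}

In this section we apply Theorem \ref{thm:reflection} to two families of linear sets, according to the parity of $\ell$.

Write $F=\F_q(\theta)$, with $\theta\ne0$ of degree $\ell$ over $\F_q$. Identify $\F_q^2$ with $\F_{q^2}$, and let $N$ be the anisotropic quadratic form on $\F_q^2$ given by the norm. We use the same letter for the extension of this form to $F^2$ and to $\F_q[t]^2$. Put
$$W=F^2\oplus F^2,\qquad Q(u,v)=N(u)-\theta N(v).$$
The form $Q$ is nondegenerate. On $F^2$, the form $N$ is the norm of the $F$--algebra $\F_{q^2}\otimes_{\F_q}F$, which is either $F\times F$ or the quadratic extension of $F$. In both cases there is an element $z$ with $N(z)=\theta$. Then $\{(zv,v):v\in F^2\}$ is a totally singular $2$--space, so $Q$ has Witt index $2$.

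For $e\in\F_q^2\setminus\{0\}$, let $\rho_e$ be the reflection of $(\F_q^2,N)$ with centre $\F_qe$, extended linearly to $F^2$. Then
\begin{equation}\label{reflections}
r_{(e,0)}(u,v)=(\rho_eu,v),\qquad r_{(0,e)}(u,v)=(u,\rho_ev).
\end{equation}

We write the elements of $\F_q[t]^2$ as polynomials $f=\sum_sf_st^s$ with coefficients $f_s\in\F_q^2$. Note that $\rho_e(f(\theta))=\sum_s\rho_e(f_s)\theta^s$, and that $f\mapsto f(\theta)$ is injective on the polynomials of degree less than $\ell$. For $f,g\in\F_q[t]^2$ put
$$P_{f,g}=N(f)-tN(g)\in\F_q[t],$$
so that $Q(f(\theta),g(\theta))=P_{f,g}(\theta)$.

\begin{lemma}\label{lm:degree}
If $(f,g)\neq(0,0)$, then $P_{f,g}$ is a nonzero polynomial of degree $\max\{2\deg f,\ 2\deg g+1\}$, where $\deg 0=-\infty$.
\end{lemma}

\begin{proof}
If $f\ne0$ has degree $d$, the coefficient of $t^{2d}$ in $N(f)$ is $N(f_d)\ne0$. Hence $\deg N(f)=2\deg f$, and likewise $\deg (tN(g))=2\deg g+1$. These degrees have different parity, so the leading terms cannot cancel.
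\end{proof}

\subsection{The case $\ell$ odd}

Let $\ell=2i+1$, and put
$$U_1=\{(f(\theta),g(\theta)):\ f,g\in\F_q[t]^2,\ \deg f\le i,\ \deg g\le i-1\}.$$

\begin{theorem}\label{thm:odd}
For every prime power $q$ and every odd $\ell\ge1$, the linear set $L_{U_1}$ has rank $2\ell$ and is disjoint from $\cQ$. The plane $\Pi(U_1)$, of order $q^{2\ell}$, has polarities with
$$q^{(5\ell-1)/2}+1\qquad\mbox{and}\qquad q^{(5\ell+1)/2}+1$$
absolute points.
\end{theorem}

\begin{proof}
Since $i<\ell$, the dimension of $U_1$ is $2(i+1)+2i=2\ell$. If $(f,g)\ne(0,0)$, then by Lemma \ref{lm:degree} the polynomial $P_{f,g}$ is nonzero of degree at most $2i<\ell$, so it does not vanish at $\theta$. Hence $L_{U_1}\cap\cQ=\emptyset$.

Let $e,e'$ be a basis of $\F_q^2$. Since $\rho_e$ acts on the coefficients of a polynomial without changing its degree, both reflections in (\ref{reflections}) preserve $U_1$. Write $f=\varphi e+\psi e'$, with $\varphi,\psi\in\F_q[t]$ of degree at most $i$. Then $f(\theta)\in Fe$ if and only if $\psi(\theta)=0$, i.e. $\psi=0$. So the point $F(e,0)$ has weight $i+1=(\ell+1)/2$. In the same way, $F(0,e)$ has weight $i=(\ell-1)/2$. The assertion follows from Theorem \ref{thm:reflection}.
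\end{proof}

For instance, $q=2$ and $\ell=3$ give a plane of order $64$ having polarities with $129$ and $257$ absolute points.

\subsection{The case $\ell$ even}

Let $\ell=2j$ and let $q$ be odd. We take for $\theta$ a primitive element of $F$, and denote by $\mu(t)$ its minimal polynomial over $\F_q$. Since $\ell$ is even, $\mu(0)$ is the norm of $\theta$ over $\F_q$. It generates $\F_q^*$, and so it is a nonsquare in $\F_q$. Let $e,e'$ be an orthogonal basis of $(\F_q^2,N)$, and put
$$U_2=\{(f(\theta),g(\theta)):\ f,g\in\F_q[t]^2,\ \deg f\le j,\ \deg g\le j-1,\ f_0,f_j\in\F_qe\}.$$

\begin{theorem}\label{thm:even}
For every odd prime power $q$ and every $j\ge1$, the linear set $L_{U_2}$ has rank $4j$ and is disjoint from $\cQ$. The plane $\Pi(U_2)$, of order $q^{4j}$, has polarities with
$$q^{5j-1}+1,\qquad q^{5j}+1\qquad\mbox{and}\qquad q^{5j+1}+1$$
absolute points.
\end{theorem}

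\begin{proof}
For integers $a,b$, let $V_{a,b}$ be the $\F_q$--span of the powers $\theta^s$ with $a\le s\le b$. Then
\begin{equation}\label{decomposition}
U_2=V_{0,j}\,(e,0)\oplus V_{1,j-1}\,(e',0)\oplus V_{0,j-1}\,(0,e)\oplus V_{0,j-1}\,(0,e').
\end{equation}
Since $j<\ell$, the four summands have dimensions $j+1$, $j-1$, $j$ and $j$. So $U_2$ has dimension $4j=2\ell$.

Suppose that $P_{f,g}(\theta)=0$ for a nonzero pair $(f,g)$ as in the definition of $U_2$. By Lemma \ref{lm:degree}, $P_{f,g}$ is nonzero of degree at most $2j=\deg\mu$, and hence $P_{f,g}=c\mu$ with $c\in\F_q^*$. Comparing the coefficients of $t^{2j}$ and the constant terms, we get
$$N(f_j)=c,\qquad N(f_0)=c\,\mu(0).$$
Writing $f_0=\beta e$ and $f_j=\gamma e$, with $\beta,\gamma\in\F_q$, we obtain $\mu(0)=(\beta/\gamma)^2$, a contradiction. Hence $L_{U_2}\cap\cQ=\emptyset$.

The vectors $(e,0)$, $(e',0)$, $(0,e)$, $(0,e')$ form an orthogonal basis of $W$. The reflection in any one of them acts as $-1$ on the corresponding summand of (\ref{decomposition}) and trivially on the other three, so it preserves $U_2$. The weight of its centre is the dimension of that summand. The assertion follows from Theorem \ref{thm:reflection}, with $k=j-1$, $j$ and $j+1$.
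\end{proof}

Putting the two families together, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $p$ be a prime, and let $d$ be an even divisor of $h$ with $d\equiv h\pmod 4$. If $p=2$, suppose also that $h/d$ is odd. Then there is a semifield plane of order $p^h$ having polarities with
$$p^{(5h-d)/4}+1\qquad\mbox{and}\qquad p^{(5h+d)/4}+1$$
absolute points.

In particular, for every $j\geq1$ and every odd prime $p$, there are semifield planes of infinitely many orders $p^h$ having polarities of both the exponents $\frac54-\frac1{4j}$ and $\frac54+\frac1{4j}$. If $j$ is odd, this also holds for $p=2$.
\end{theorem}

\begin{proof}
If $h/d$ is odd, apply Theorem \ref{thm:odd} with $q=p^{d/2}$ and $\ell=h/d$. If $h/d$ is even, then $p$ is odd and $4$ divides $h$, hence also $d$. In this case apply Theorem \ref{thm:even} with $q=p^{d/4}$ and $j=h/d$. The last assertions follow by taking $d=4s$ and $h=4sj$, with $s=1,2,\dots$
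\end{proof}

For small $h$, these polarities realize every value allowed by Proposition \ref{prop:necessary}.

\begin{theorem}\label{thm:small}
Let $p$ be an odd prime and $h\in\{2,4,6,8\}$, or let $p=2$ and $h=6$. The numbers of absolute points of the polarities of the semifield planes of order $p^h$ are precisely
$$p^{h+k}+1,\qquad k=0,1,\dots,h/2.$$
\end{theorem}

\begin{proof}
By Proposition \ref{prop:necessary} no other number occurs. Theorem \ref{thm:main} gives $k=(h\pm d)/4$. With $d=h$ we get $k=0$ and $k=h/2$. With $(h,d)=(6,2)$ we get $k=1,2$, and with $(h,d)=(8,4)$ we get $k=1,3$. The remaining cases $(h,k)=(4,1)$ and $(8,2)$ are given by Theorem \ref{thm:even}, with $q=p$ and $j=1,2$.
\end{proof}

Since $a(\pi)=p^h+1$ for $h$ odd, this determines the possible values of $a(\pi)$ for semifield planes of odd order $p^h$ whenever $h\le9$. The first values which our results leave undecided in odd characteristic are $p^{11}+1$ and $p^{14}+1$, for the order $p^{10}$.

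\end{document}
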